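\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tors}{\mathrm{Torsion}}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}

\begin{document}

\title{Higher gradients of subgroups of a direct product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a finite index subgroup of a direct product $G$ of $k$ groups of type $F_\infty$.
We bound the rank and the logarithm of the torsion of $H_j(U;\Z)$, up to a polylogarithmic factor, by the largest index of a projection of $U$ to $j$ of the factors.
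For free factors this index is also a lower bound on the rank.
In all degrees $j<k$, we show that the number of cells needed for a classifying space, the Betti numbers over every field, and the logarithm of the torsion are $o([G:U])$ when the indices of the intersections of $U$ with the factors tend to infinity.
These results do not use the classification of finite simple groups.
For subgroups of arbitrary index we prove a form of the Virtual Surjection Theorem with polynomial bounds.
\end{abstract}

\maketitle

\section{Introduction}

The gradients of a sequence $\{U_n\}_{n=1}^\infty$ of finite index subgroups of a group $G$ compare the complexity of $U_n$ with its index.
Write $v_j(\Gamma)$ for the least number of cells of dimension at most $j$ in a classifying space of a group $\Gamma$, so that $\Gamma$ is of type $F_j$ when $v_j(\Gamma)$ is finite.
We study the ratios
\begin{equation} \label{GradEq}
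\frac{v_j(U_n)}{[G:U_n]}, \qquad
\frac{\dim_\F H_j(U_n;\F)}{[G:U_n]}, \qquad
\frac{\log |\Tors (H_j(U_n;\Z))|}{[G:U_n]},
\end{equation}
where $\F$ is a field.
The first ratio dominates the second.
It gives the rank gradient for $j=1$, and it counts generators and relations for $j=2$.
A guiding question in the subject is when these ratios behave as the $\ell^2$-invariants of $G$ predict.
See \cite{ABFG, AGN, BK, FMW} for positive results, and \cite{AOS} for right-angled Artin groups where the prediction fails.

The $\ell^2$-Betti numbers of a direct product of $k$ infinite groups vanish in degrees below $k$.
In degree one, Nikolov, Shemtov and Shusterman \cite{NSS} confirmed the resulting prediction for sequences that need not be normal, nested, or Farber.
We confirm it in the whole range.

\begin{thm} \label{Res}
Let $0 \leq j<k$, let $A_1,\dots,A_k$ be groups of type $F_j$, and put $G = A_1\times\dots\times A_k$.
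Suppose that $U_n \leq G$ are finite index subgroups with
\begin{equation} \label{IndAs}
\lim_{n\to\infty}[A_i : A_i\cap U_n] = \infty \qquad (1\leq i\leq k).
\end{equation}
Then the first two ratios in \eqref{GradEq} tend to $0$.
If the $A_i$ are of type $F_{j+1}$, so does the third.
\end{thm}

All three conclusions fail for $j=k$.
The proof in \cite{NSS} of the vanishing of the rank gradient depends on the classification of finite simple groups.
From finite group theory, Theorem \ref{Res} needs only Sylow's theorems.

For Farber sequences more was known.
In degree one there is Khezeli's theorem \cite{Kh} that a product of two infinite groups has fixed price one.
In higher degrees, the method of Ab\'ert, Bergeron, Fr\k{a}czyk and Gaboriau \cite{ABFG} applies when every factor has an element of infinite order.
That method needs fixed elements with long cycles on $G/U_n$, which \eqref{IndAs} does not supply.
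As far as we know, under \eqref{IndAs} alone the vanishing of the mod $p$ gradient was open already for $j=2$ and three free factors.

Our second result identifies the quantity that governs the numerators in \eqref{GradEq}.
For $I\subseteq\{1,\dots,k\}$ let $G_I=\prod_{i\in I}A_i$, and let $\pi_I \colon G \to G_I$ be the projection.
For $U\leq G$ set
\begin{equation}
D_j(U) = \max_{|I|=j}\,[G_I:\pi_I(U)].
\end{equation}

\begin{thm} \label{SecRes}
Let $0 \leq j\leq k$, let $A_1,\dots,A_k$ be groups of type $F_{j+1}$, and put $G=A_1\times\dots\times A_k$ and $e=j(j+5)/2$.
There is a constant $C$ such that the following holds for every finite index subgroup $U\leq G$, with $D=D_j(U)$ and $\rho=[G:U]/D$.
\begin{enumerate}
\item For every field $\F$,
$$\dim_\F H_j(U;\F)+\log|\Tors(H_j(U;\Z))| \leq CD(1+\log\rho)^e.$$
\item We have $v_j(U)\leq CD\sqrt{\rho}\,(1+\log\rho)^e$.
The factor $\sqrt\rho$ can be omitted if no simple Ree group ${}^2G_2(q)$ is a section of the permutation group induced by $G$ on $G/U$.
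\item If the $A_i$ are nonabelian free groups, then $\dim_\Q H_j(U;\Q)\geq D$.
\end{enumerate}
\end{thm}

In a product of free groups, the Betti numbers of every finite index subgroup are thus determined up to a polylogarithmic factor, in every degree and over every field.
In particular, their gradients in degree $j$ vanish if and only if $\rho\to\infty$.
Some logarithmic factor is necessary, but we do not claim that $e$ is optimal.

Part (2) uses the classification, and it falls short of the lower bound by $\sqrt\rho$.
This loss is due solely to the absence of the Ree groups from \cite{GKKL}.
Short presentations for them have been announced by Hulpke, Kassabov, Seress and Wilson (see the account in \cite{GKL}), and would remove the factor at the cost of enlarging $e$.

When duality is available, all the homological gradients can be computed.

\begin{cor} \label{SurfCor}
Let $G$ be a product of $k$ fundamental groups of closed orientable surfaces of positive genus, and assume \eqref{IndAs}.
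Then the third ratio in \eqref{GradEq} tends to $0$ for every $j$.
The second tends to $|\chi(G)|$ for $j=k$, and to $0$ otherwise.
\end{cor}

The number $D_j$ is also defined for subgroups of infinite index.
The Virtual Surjection Theorem says that for $j\geq2$, a subgroup $S$ of a product of groups of type $F_j$ is of type $F_j$ if $D_j(S)$ is finite.
It is due to Bridson, Howie, Miller and Short \cite{BHMS} for $j=2$.
The general case was conjectured by Kuckuck \cite{Kuc} and recently proved by Cohen and Shusterman \cite{CS}; see also \cite{CS2, Kuc2}.
We make this theorem uniform, and extend the first part of Theorem \ref{Res} to the groups it provides.

\begin{thm} \label{ThirdRes}
Let $2\leq j<k$, let $A_1,\dots,A_k$ be groups of type $F_j$, and let $S\leq A_1\times\dots\times A_k$ be a subgroup with $D_j(S)<\infty$.
\begin{enumerate}
\item We have $v_j(S)\leq C D_j(S)^C$, where $C$ does not depend on $S$.
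\item If $U_n\leq S$ are finite index subgroups with $[A_i\cap S:A_i\cap U_n]\to\infty$ for every $i$, then $v_j(U_n)/[S:U_n]\to0$.
\end{enumerate}
\end{thm}

For instance, the subgroups that surject onto every pair of factors have presentations with a bounded number of generators and relations.
Part (2) uses the classification.
By \cite{Koc}, it applies to every full subdirect product of type $F_j$ of more than $j$ nonabelian limit groups.
For such groups, Bridson and Kochloukova \cite{BK} proved the vanishing of the Betti gradients along a suitably chosen chain.

All our bounds on cells come from one inequality for fibre products, Theorem \ref{TechThm}.
It contains the homotopical $n$-$(n+1)$-$(n+2)$ Theorem of \cite{CS}, which we do not assume.
For gradients it matters that the inequality is linear in each term, and that the common quotient may be replaced by any of its subgroups.

\section{Preliminaries}

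Logarithms are to base $2$, and $\lambda(x)=1+\log x$.
Collapsing a maximal tree, we take all classifying spaces to have one vertex.
Thus $v_0(\Gamma)=1$ and $v_1(\Gamma)=1+d(\Gamma)$, where $d(\Gamma)$ is the least number of generators.
Passing to a covering space shows that
\begin{equation} \label{CoverEq}
v_j(\Gamma_0)\leq[\Gamma:\Gamma_0]\,v_j(\Gamma) \qquad (\Gamma_0\leq\Gamma).
\end{equation}
The letter $C$ denotes constants that may change from line to line.

\begin{defi} \label{GoursatDef}
To a subgroup $U\leq A\times B$ we attach the groups
$$K=\pi_A(U),\quad L=\pi_B(U),\quad M=A\cap U,\quad N=B\cap U,\quad Q=U/MN.$$
\end{defi}

Then $K/M\cong Q\cong L/N$, and $U$ is the fibre product $K\times_QL$.
If $U$ has finite index, then
\begin{equation} \label{IndexEq}
[A\times B:U]=[A:M][B:L]=[A:K][B:N],\qquad [A:M]=[A:K]\,|Q|.
\end{equation}

The next statement is a form of the rebuilding lemma \cite[Section 6.1]{Geo}.

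\begin{prop} \label{RebuildProp}
Let $N\lhd E$, and let $W$ and $Y$ be classifying spaces of $N$ and $E/N$.
Let $Y_0\subseteq Y$ be an aspherical subcomplex, and put $E_0=\pi_1(Y_0)\times_{E/N}E$.
Then every classifying space of $E_0$ extends to one of $E$, with the inclusion inducing the projection $E_0\to E$, by adding one $(a+b)$-cell for each pair consisting of an $a$-cell of $Y\setminus Y_0$ and a $b$-cell of $W$.
\end{prop}

\begin{proof}
Let $\mathcal E$ be a contractible free $E$-complex.
The space $(\widetilde Y\times\mathcal E)/E$ is aspherical with fundamental group $E$, and is a bundle over $Y$ with fibre $\mathcal E/N\simeq W$.
Its restriction to $Y_0$ is aspherical with fundamental group $E_0$.
Each remaining $a$-cell of $Y$ contributes the product of an $a$-disc with the fibre, glued along the boundary of the disc.
Working skeleton by skeleton, we can replace the restriction by the given complex, the fibres by $W$, and the gluing maps by cellular maps, without changing the homotopy type.
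\end{proof}

\begin{cor} \label{SeriesCor}
If $N\lhd E$ then $v_j(E)\leq v_j(N)v_j(E/N)$.
If $E$ has a subnormal series with $\ell$ factors, each having a classifying space with at most $c \geq 1$ cells in every dimension up to $j$, then $v_j(E)\leq(1+c\ell)^j$.
For cyclic factors one can take $c=1$.
\end{cor}

\begin{proof}
Apply Proposition \ref{RebuildProp} with $Y_0$ a point.
Iterating, the number of $i$-cells for $i\leq j$ is at most the coefficient of $x^i$ in $(1-cx)^{-\ell}$, and hence at most $(c\ell)^i$.
\end{proof}

In particular, a Sylow $p$-subgroup $Q_p$ of a finite group $Q$ satisfies
\begin{equation} \label{SylowEq}
v_j(Q_p)\leq\lambda(|Q|)^j.
\end{equation}

Call a finite group \emph{Ree-free} if none of its composition factors is a simple Ree group ${}^2G_2(q)$.
The next two propositions are used only for the second parts of Theorems \ref{SecRes} and \ref{ThirdRes}.

\begin{prop} \label{FiniteProp}
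For each $j$ there is a constant $C$ such that $v_j(Q)\leq C\lambda(|Q|)^j$ for every Ree-free finite group $Q$.
\end{prop}

\begin{proof}
By \cite[Theorem A]{GKKL}, the finite simple groups other than the Ree groups have presentations with a bounded number of generators and relations.
So Corollary \ref{SeriesCor} settles the case $j\leq2$.

For $j\geq3$, let $Y$ be the $(j-1)$-skeleton of a classifying space realizing $v_{j-1}(Q)$, and put $\Omega=\pi_{j-1}(Y)=H_{j-1}(\widetilde Y)$.
For a simple $\F_pQ$-module $V$, the sequence
$$\Hom_Q(C_{j-1}(\widetilde Y),V)\longrightarrow\Hom_Q(\Omega,V)\longrightarrow H^j(Q;V)\longrightarrow0$$
is exact, and $H^j(Q;V)$ embeds in $H^j(Q_p;V)$.
By \eqref{SylowEq},
$$\dim\Hom_Q(\Omega,V)\leq r\dim V,\qquad r=v_{j-1}(Q)+\lceil\lambda(|Q|)^j\rceil.$$
Since this holds for every simple $V$, the module $\Omega/p\Omega$ is generated by $r$ elements.
By the Forster--Swan theorem \cite{Sw}, a finitely generated $\Z Q$-module with this property for every prime $p$ is generated by $r+1$ elements.
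Killing $\Omega$ by $j$-cells gives $v_j(Q)\leq v_{j-1}(Q)+r+1$, and we conclude by induction.
\end{proof}

\begin{prop} \label{ReeProp}
Let $Z$ be a finite normal subgroup of a group $Q$.
There is a subgroup $Q_0\leq Q$ with $[Q:Q_0]\leq\sqrt{|Z|}$ such that $Q_0\cap Z$ is Ree-free.
\end{prop}

\begin{proof}
We may assume $Z \neq 1$.
Let $T\leq Z$ be a minimal normal subgroup of $Q$.
By induction on $|Z|$, there is a subgroup $Q_1\geq T$ with $[Q:Q_1]\leq\sqrt{|Z/T|}$ and $(Q_1\cap Z)/T$ Ree-free.
If $T$ is Ree-free, take $Q_0=Q_1$.
Otherwise $T\cong{}^2G_2(q)^s$, and we let $Q_0$ be the normalizer in $Q_1$ of a Sylow $3$-subgroup of $T$.
The Frattini argument gives $Q_0T=Q_1$, so $(Q_0\cap Z)/(Q_0\cap T)\cong(Q_1\cap Z)/T$.
The group $Q_0\cap T$ is a product of Borel subgroups.
It is therefore solvable, and $[Q_1:Q_0]=(q^3+1)^s$.
This is at most $\sqrt{|T|}$ because $|{}^2G_2(q)|=q^3(q^3+1)(q-1)$.
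\end{proof}

\begin{defi}
For a bounded below chain complex $\cC$ of free modules over a ring, let $|\cC|_j$ be the least rank in degree $j$ of such a complex homotopy equivalent to $\cC$.
\end{defi}

Let $0\to\cC'\to\cC\to\cC''\to0$ be an exact sequence of such complexes.
Then $\cC''$ is equivalent to the cone of $\cC'\to\cC$, and $\cC'$ to a shift of the cone of $\cC\to\cC''$.
Hence
\begin{equation} \label{ConeEq}
|\cC''|_j\leq|\cC|_j+|\cC'|_{j-1},\qquad|\cC'|_j\leq|\cC|_j+|\cC''|_{j+1}.
\end{equation}
If such a complex is exact below degree $j$, then its $j$-cycles form a direct summand of its $j$th term.
Therefore
\begin{equation} \label{LowestEq}
H_i(\cC)=0\text{ for all }i<j\ \Longrightarrow\ H_j(\cC)\text{ is generated by }|\cC|_j\text{ elements.}
\end{equation}

\section{Upper bounds on the number of cells}

We first bound the number of cells of an arbitrary subgroup of a product of two groups, and then specialize to finite index.

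\begin{thm} \label{TechThm}
Let $j\geq1$ and let $U\leq A\times B$, with the notation of Definition \ref{GoursatDef}.
Let $Q_0$ be any subgroup of $Q$, and let $L_0$ be its preimage in $L$.
Then
\begin{equation} \label{TechEq}
v_j(U)\leq9v_j(L_0)+\big(v_j(K)+9v_{j+1}(Q_0)\big)\,v_{j-1}(N).
\end{equation}
\end{thm}

The reduction to a free group in Step 1 follows an idea from \cite{Kuc}.
Step 2 is the argument of \cite[Theorem 3.1]{NSS}, and the relations in Step 4 are modelled on those of the $1$-$2$-$3$ Theorem in \cite{BHMS}.

\begin{proof}
We may assume that the right hand side is finite.
Put
$$w=v_j(L_0)+v_{j+1}(Q_0)v_{j-1}(N).$$
Let $W$ and $Y$ be classifying spaces realizing $v_{j-1}(N)$ and $v_{j+1}(Q_0)$.
Let $\langle X\mid R\rangle$ be the presentation of $Q_0$ given by the $2$-skeleton of $Y$, and let $F$ be the free group on $X$.
Note that
\begin{equation} \label{wEq}
(1+|X|+|R|)\,v_{j-1}(N)\leq v_{j+1}(Q_0)v_{j-1}(N) \leq w.
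\end{equation}

\emph{Step 1: reduction to $P=F\times_{Q_0}L_0$.}
Lift $F\to Q_0\leq Q$ to a homomorphism $F\to K$, and represent it by a cellular map from the rose on $X$ to a classifying space realizing $v_j(K)$.
The reduced mapping cylinder is a classifying space of $K$ containing the rose.
Its other cells have positive dimension, and at most $v_j(K)+|X|$ of them have dimension at most $j$.
Since $U/N=K$ and $F\times_KU=P$, Proposition \ref{RebuildProp} gives
$$v_j(U)\leq v_j(P)+(v_j(K)+|X|)\,v_{j-1}(N).$$
By \eqref{wEq}, it remains to show that $v_j(P)\leq8w$.

Lift $X$ to $P$, so that $P=N\rtimes F$.
We identify a relator $r\in R$ with the element $(r,1)\in P$.
The kernel $M_0$ of $P\to L_0$ centralizes $N$.
It is generated by the conjugates of $R$ under any subgroup of $P$ that surjects onto $F$.

\emph{Step 2: the case $j=1$.}
The subgroup generated by $X$ and $R$ contains $M_0$.
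Adding lifts of generators of $L_0$, we generate $P$.
So $v_1(P)\leq w$.

\emph{Step 3: a module with few generators.}
Let $j\geq2$.
Glue one copy of $W\times[0,1]$ to $W$ for each $x\in X$ to form a mapping torus $T$, which is a classifying space of $N\rtimes F$.
Let $T'$ be the $j$-skeleton of $T$ with the $j$-cells of $W$ removed.
It has $(1+|X|)v_{j-1}(N)\leq w$ cells.
Let $\cC$ be the chain complex of the universal cover of $T$, and let $\cC' \subseteq \cC$ be that of the preimage of $T'$.
We claim that the $\Z P$-module
$$\Omega=H_{j-1}(\cC')\cong H_j(\cC/\cC')$$
is generated by $4w$ elements.

Let $\cD\subseteq\cC$ be the chain complex of one component of the preimage of $W$.
The classes of the $(j-1)$-cycles of $\cD$ generate $\Omega$ over $\Z P$.
As $N$ is normal, $g\cD$ is a free $\Z N$-resolution of $\Z$ for each $g\in P$.
Choose an augmentation preserving $\Z N$-chain map $\theta_g\colon g\cD\to\cD$.
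If $g$ centralizes $N$, we take $\theta_g$ to be multiplication by $g^{-1}$.
Since $\cC$ is a resolution of $\Z$, there is a $\Z N$-linear homotopy $\eta_g$ between $\theta_g$ and the inclusion $g\cD\subseteq\cC$.
For every cycle $z\in\cD_{j-1}$ we get
\begin{equation} \label{HomotopyEq}
gz-\theta_g(gz)\in\partial\eta_g(g\cD_{j-1}).
\end{equation}
The right hand side is a $\Z N$-module of cycles with at most $v_{j-1}(N)$ generators.

Let $\overline\Omega$ be the quotient of $\Omega$ by the $\Z P$-submodule that these cycles generate, as $g$ runs over $X\cup X^{-1}\cup R$.
By \eqref{wEq}, this submodule needs at most $2w$ generators.
The image in $\overline\Omega$ of the $(j-1)$-cycles of $\cD$ is stable under $N$, and by \eqref{HomotopyEq} it is stable under $X\cup X^{-1}$.
So this image is all of $\overline\Omega$.
Now \eqref{HomotopyEq} shows that each $r\in R$ acts trivially on $\overline\Omega$, and hence so does $M_0$.
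Thus $\overline\Omega$ is a quotient of
$$\Z L_0\otimes_{\Z P}\Omega=H_j(T,T';\Z L_0),$$
where the equality holds because $\cC/\cC'$ is zero below degree $j$.

Apply Proposition \ref{RebuildProp} to $N\lhd L_0$, with $Y_0$ the $1$-skeleton of $Y$.
It extends $T$ to a classifying space $T''$ of $L_0$.
The cells of $Y\setminus Y_0$ have dimension at least $2$, so $T''\setminus T$ has at most $v_{j+1}(Q_0)v_{j-1}(N)$ cells of dimension $j+1$.
For cellular chains with coefficients in $\Z L_0$, the inequalities \eqref{ConeEq} give
\begin{align*}
|C_*(T,T')|_j&\leq|C_*(T'')|_j+|C_*(T'',T)|_{j+1}+|C_*(T')|_{j-1}\\
&\leq v_j(L_0)+v_{j+1}(Q_0)v_{j-1}(N)+w=2w.
\end{align*}
By \eqref{LowestEq}, $\overline\Omega$ is generated by $2w$ elements, and the claim follows.

If $j\geq3$, then $\pi_1(T')=P$, the universal cover of $T'$ is $(j-2)$-connected, and $\pi_{j-1}(T')=\Omega$.
We obtain a classifying space of $P$ by attaching $4w$ cells of dimension $j$, followed by cells of higher dimension.
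So $v_j(P)\leq5w$.

\emph{Step 4: the case $j=2$.}
Let $\Sigma$ be the set of edges of $W$, so that $X\cup\Sigma$ generates $\pi_1(T')$.
Choose a word $\tilde r$ in these generators representing each $r\in R$ in $P$.
By Tietze transformations, $L_0$ has a presentation on $X\cup\Sigma$ with at most $v_2(L_0)+|X|+|\Sigma|\leq w$ relators, each of which represents an element of $M_0$ in $P$.
Let $E$ be the quotient of $\pi_1(T')$ by the following relations, all chosen to hold in $P$.
\begin{enumerate}
\item For $x\in X\cup X^{-1}$ and $\sigma\in\Sigma$, a relation expressing $x\sigma x^{-1}$ as a word in $\Sigma$.
\item For $r\in R$ and $\sigma\in\Sigma$, the relation $[\tilde r,\sigma]=1$.
\item For each of the relators of $L_0$, a relation expressing it as a product of conjugates of the $\tilde r^{\pm1}$.
\end{enumerate}
These are at most $3w$ relations.
Let $\widetilde N\leq E$ be generated by $\Sigma$, and let $\widetilde M$ be the normal closure of the $\tilde r$ in $E$.
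By (1), $\widetilde N$ is normal, so by (2) it commutes with $\widetilde M$.
The map $E/\widetilde N\to F$ is an isomorphism because its source is generated by $X$.
The map $E/\widetilde M\to L_0$ is an isomorphism by (3).
Hence $\Ker(E\to P)$ lies in $\widetilde M\cap\widetilde N$, and is abelian.
It is therefore a quotient of the abelianization of $\Ker(\pi_1(T')\to P)$, which is $\Omega$.
By Step 3, another $4w$ relations give a presentation of $P$, so $v_2(P)\leq w+3w+4w$.
\end{proof}

We can now show that any additional factor raises the range of vanishing by one.
The passage to a subgroup of prime power order is familiar from the bounds in \cite{LMM} on generators of transitive groups.

\begin{cor} \label{StepCor}
Let $j \geq 1$, let $A,B$ be groups of type $F_j$, and let $U_n$ be finite index subgroups of $G=A\times B$.
If
$$[A:A\cap U_n]\to\infty\qquad\text{and}\qquad\frac{v_{j-1}(B\cap U_n)}{[B:B\cap U_n]}\to0,$$
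then $v_j(U_n)/[G:U_n]\to0$.
\end{cor}

\begin{proof}
Fix an integer $t\geq2$, and let $U=U_n$ with $[A:M]>t\cdot t!$.
If $[A:K]\geq t$, take $Q_0=1$.
Otherwise $|Q|>t!$ by \eqref{IndexEq}, so $|Q|$ is divisible by a prime power exceeding $t$.
In this case let $Q_0$ be a subgroup whose order is the least power of that prime which is at least $t$.
In both cases $v_{j+1}(Q_0)\leq(2+\log t)^{j+1}$ by Corollary \ref{SeriesCor}, and
$$[B:L_0]=\frac{[G:U]}{[A:K]\,|Q_0|}\leq\frac{[G:U]}t.$$
From Theorem \ref{TechThm}, \eqref{CoverEq} and \eqref{IndexEq} we get
$$\frac{v_j(U)}{[G:U]}\leq\frac{9v_j(B)}t+\Big(v_j(A)+9(2+\log t)^{j+1}\Big)\frac{v_{j-1}(N)}{[B:N]}.$$
Let $n\to\infty$, and then $t\to\infty$.
\end{proof}

The first assertion of Theorem \ref{Res} follows by induction on $j$.
For $j=0$ it says that $[G:U_n]\to\infty$.
For $j\geq1$ we apply Corollary \ref{StepCor} with $A=A_1$ and $B=A_2\times\dots\times A_k$.

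For the bounds in Theorem \ref{SecRes} we have to choose carefully which factor to split off.
For a finite index subgroup $U \leq G$, the identities \eqref{IndexEq} give
\begin{equation} \label{RhoEq}
\rho_j(U):=\frac{[G:U]}{D_j(U)}=\min_{|J|=k-j}\,[G_J:G_J\cap U].
\end{equation}
Given a numerical invariant $u$ of groups and a finite index subgroup $U$ of a subproduct $G_I$, we write $\bar u(U)=u(U)/[G_I:U]$.

\begin{prop} \label{IndProp}
Let $0<\alpha\leq1$, let $j \leq k$, and let $u_0=1,u_1,\dots,u_j$ be invariants of groups.
Suppose that for $1\leq i\leq j$, for every subproduct $A\times B$ of $G$ in which $A$ is a single factor, and for every finite index $U\leq A\times B$, we have $\bar u_i(U)\leq C$ and
\begin{equation} \label{RecEq}
\bar u_i(U)\leq C\Big(\frac{\bar u_i(L)}{m^\alpha}+\lambda(m)^{i+2}\,\bar u_{i-1}(N)\Big),\qquad m=[A:M].
\end{equation}
Then there is a constant $C'$ such that every finite index $U\leq G$ satisfies
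$$\bar u_j(U)\leq C'\lambda(\rho)^{j(j+5)/2}\rho^{-\alpha},\qquad\rho=\rho_j(U).$$
\end{prop}

\begin{proof}
If $j=0$ then $\bar u_j(U)=1/\rho$, and if $j=k$ then $\rho=1$.
So let $0<j<k$, and argue by induction on $k$.
Choose $J$ attaining the minimum in \eqref{RhoEq}, let $A$ be one of the factors of $G_J$, and write $G = A \times B$.
Then $m\leq\rho$.
The maximum defining $D_j(U)$ is attained at a set of factors of $B$, so $D_j(L)=D_j(U)$ and $\rho_j(L)=\rho/m$.
By \eqref{RhoEq}, $\rho_{j-1}(N)\geq\rho$.

Put $e_i=i(i+5)/2$.
For $x\geq\rho$ we have $\lambda(x)\leq\lambda(\rho)\lambda(x/\rho)$, so $\lambda(x)^{e_{j-1}}x^{-\alpha}\leq C\lambda(\rho)^{e_{j-1}}\rho^{-\alpha}$.
By induction,
$$\bar u_j(L)\leq C\lambda(\rho)^{e_j}(m/\rho)^\alpha,\qquad\bar u_{j-1}(N)\leq C\lambda(\rho)^{e_{j-1}}\rho^{-\alpha}.$$
Substitute these in \eqref{RecEq}, and note that $e_j=e_{j-1}+j+2$.
\end{proof}

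\begin{proof}[Proof of Theorem \ref{SecRes} (2)]
The invariants $\bar v_i$ are bounded by \eqref{CoverEq}.
To check \eqref{RecEq}, recall that $|Q|\leq m$.
Proposition \ref{ReeProp} gives a Ree-free subgroup $Q_0\leq Q$ of index at most $\sqrt m$.
Then $v_i(L_0)\leq\sqrt m\,v_i(L)$, and $v_{i+1}(Q_0)\leq C\lambda(m)^{i+1}$ by Proposition \ref{FiniteProp}.
Dividing \eqref{TechEq} by the index and using \eqref{IndexEq}, we obtain \eqref{RecEq} with $\alpha=1/2$.

If no Ree group is a section of the group induced on $G/U$, then $Q$ is Ree-free, and the same hypothesis holds for $L$ and $N$ in $B$.
We can then take $Q_0=Q$ throughout the induction, which gives $\alpha=1$.
\end{proof}

\section{Lower bounds on homology}

We now test the bounds on products of free groups.

\begin{proof}[Proof of Theorem \ref{SecRes} (3)]
Choose $I$ with $|I|=j$ and $[G_I:\pi_I(U)]=D$.
The subgroup $G_I\cap U$ has finite index in $\pi_I(U)$, so its inclusion is surjective on complex homology.
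This inclusion factors through $U$, and hence
$$\dim H_j(U;\mathbb C)\geq\dim H_j(\pi_I(U);\mathbb C)=\dim H_j\big(G_I;\mathbb C[G_I/\pi_I(U)]\big).$$
The last module factors through a product of finite quotients of the $A_i$, so it is a direct sum of modules $\bigotimes_{i\in I}V_i$, where $V_i$ is a module for $A_i$.
An Euler characteristic count gives $\dim H_1(A_i;V_i)\geq(d(A_i)-1)\dim V_i\geq\dim V_i$.
By the K\"unneth formula each summand contributes at least its dimension, and these dimensions add up to $D$.
\end{proof}

The logarithmic factor cannot be dropped in any degree $j\geq1$.
Let $F$ be free of rank two, let $F(t) \leq F$ be a subgroup of index $t$, and fix a prime $p$.
In \cite[Section 4]{NSS} one finds a constant $c>0$ and subgroups $V\leq F\times F$ of arbitrarily large index $t$ that surject onto both factors and satisfy $\dim H_1(V;\F_p)\geq c\log t$.
For $U=V\times F(t)^{j-1}\leq F^{j+1}$ we have $D_j(U)=t^{j-1}$ and $\rho_j(U)=t$, so
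$$\dim H_j(U;\F_p)\geq c\,D_j(U)\log\rho_j(U).$$

Finally, consider degree $k$.
Since $D_k(U)=[G:U]$, the first two ratios in \eqref{GradEq} are at least $1$ for $G=F^k$.
For the third, take a hyperbolic matrix $g\in\mathrm{SL}_2(\Z)$, and let
$$U_n=(\Z^2\rtimes_gn\Z)\times F(n)^{k-1}\leq(\Z^2\rtimes_g\Z)\times F^{k-1}.$$
The index is $n^k$.
By the K\"unneth formula, the torsion of $H_k(U_n;\Z)$ has order at least $|\det(g^n-1)|^{n^{k-1}}$, which is exponential in $n^k$.

\section{Upper bounds on torsion in homology}

Here we prove Theorem \ref{SecRes} (1).
For a finitely generated abelian group $V$, and for a group $\Gamma$ of type $F_j$, set
$$s(V)=\rank V+\log|\Tors(V)|,\qquad h_j(\Gamma)=\sum_{i=0}^js(H_i(\Gamma;\Z)).$$
The function $s$ is subadditive in extensions.
It does not increase on passing to a subgroup, or to a quotient by a finite subgroup.
Moreover $d(V)\leq s(V)$, so $\dim_\F H_j(\Gamma;\F)\leq h_j(\Gamma)$ by the universal coefficient theorem.

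\begin{lem} \label{FinHomLem}
Let $Q$ be a finite group, let $V$ be a finitely generated $\Z Q$-module, and let $a\geq1$.
Then $\log|H_a(Q;V)|\leq\lambda(|Q|)^{a+1}s(V)$.
\end{lem}

\begin{proof}
The $p$-part of $H_a(Q;V)$ is a quotient of $H_a(Q_p;V)$.
The latter group is annihilated by $|Q_p|$, and by \eqref{SylowEq} it has at most $\lambda(|Q|)^as(V)$ generators.
Summing over $p$ gives the bound.
\end{proof}

The next lemma is a variant of Gabber's estimate (see \cite{Sou}) in which the module need not have an orthonormal basis.

\begin{lem} \label{GabberLem}
Let $A$ be a group of type $F_{a+1}$.
There is a constant $C$ such that $s(H_a(A;V))\leq Cs(V)$ for every finitely generated abelian group $V$ on which $A$ acts through a finite quotient.
\end{lem}

\begin{proof}
Fix a free resolution of $\Z$ over $\Z A$ with finite ranks $c_a$ and $c_{a+1}$ in degrees $a$ and $a+1$.
For finite $V$ we have $|H_a(A;V)|\leq|V|^{c_a}$.
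By the long exact sequence, we may thus assume that $V$ is torsion-free.
The group $H_a(A;V)$ embeds in the cokernel of $\partial\colon V^{c_{a+1}}\to V^{c_a}$.

Give $V\otimes\mathbb R$ an $A$-invariant inner product.
Both $\partial$ and its adjoint $\partial^*$ are given by fixed matrices over $\Z A$.
So $\Delta=\partial\partial^*$ preserves $V^{c_a}$, and its norm is at most a constant $c \geq 1$ independent of $V$.
The maps $\Delta$ and $\partial$ have the same image over $\mathbb R$, on which $\Delta$ is invertible.
Let $V_1$ be the intersection of this image with $V^{c_a}$.
The torsion of the cokernel of $\partial$ has order
\[
[V_1:\partial V^{c_{a+1}}]\leq[V_1:\Delta V_1]=\det(\Delta|_{V_1})\leq c^{\,c_a\rank V}.\qedhere
\]
\end{proof}

We now compare two spectral sequences, as in Kuckuck's proof \cite{Kuc} of the weak $n$-$(n+1)$-$(n+2)$ Theorem.
To control torsion we also need to know that the differentials have finite images.

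\begin{lem} \label{TorLem}
Let $j \geq 1$, and let $A,B$ be groups of type $F_{j+1}$.
There is a constant $C$ such that every finite index subgroup $U\leq A\times B$ satisfies
$$h_j(U)\leq h_j(L)+C\big([A:K]+\lambda(|Q|)^{j+2}\big)\,h_{j-1}(N).$$
\end{lem}

\begin{proof}
Consider the integral Lyndon--Hochschild--Serre spectral sequence of $N\lhd U$, with $E^2_{ab}=H_a(K;H_b(N))$.
Since $M$ centralizes $N$, the group $K$ acts on $H_b(N)$ through $Q$.
The spectral sequence of $N\lhd M\times N$ maps to this one.
After tensoring with $\Q$, its differentials vanish by the K\"unneth formula, and the map is onto on the second page because $[K:M]$ is finite.
Hence all the differentials for $U$ vanish rationally.
In total degree $i\leq j$, each page is therefore obtained from the previous one by passing to subgroups and dividing by finite subgroups.
It follows that
\begin{equation} \label{SSEq}
s(H_i(U))\leq s(H_i(N)_Q)+\sum_{b<i}s\big(H_{i-b}(K;H_b(N))\big).
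\end{equation}
Induction of modules from $K$ to $A$ multiplies $s$ by $[A:K]$.
By Shapiro's lemma and Lemma \ref{GabberLem}, the sum over $b$ in \eqref{SSEq} is at most $C[A:K]h_{j-1}(N)$.

For the first term we use the spectral sequence of $N\lhd L$.
It filters the kernel of $H_i(N)_Q\to H_i(L)$ by subquotients of the finite groups $H_{i+1-b}(Q;H_b(N))$ with $b<i$.
By Lemma \ref{FinHomLem},
$$s(H_i(N)_Q)\leq s(H_i(L))+\lambda(|Q|)^{j+2}h_{j-1}(N).$$
It remains to sum \eqref{SSEq} over $i\leq j$.
\end{proof}

By Lemma \ref{GabberLem}, applied to permutation modules, the invariants $\bar h_i$ are bounded.
By Lemma \ref{TorLem} and \eqref{IndexEq}, they satisfy \eqref{RecEq} with $\alpha=1$.
Proposition \ref{IndProp} now gives
\begin{equation} \label{hEq}
h_j(U)\leq C\,D_j(U)\,\lambda(\rho_j(U))^{j(j+5)/2},
\end{equation}
which proves Theorem \ref{SecRes} (1).
For $j<k$, assumption \eqref{IndAs} forces $\rho_j(U_n)\to\infty$ by \eqref{RhoEq}, so the proof of Theorem \ref{Res} is complete as well.

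\begin{proof}[Proof of Corollary \ref{SurfCor}]
Degrees below $k$ are covered by Theorem \ref{Res}.
By Poincar\'e duality, $H_j(U_n;\F)$ and $H_{2k-j}(U_n;\F)$ have the same dimension, while $H_j(U_n;\Z)$ and $H_{2k-1-j}(U_n;\Z)$ have isomorphic torsion subgroups.
This leaves only the Betti number in degree $k$, whose limit follows from $\chi(U_n)=[G:U_n]\chi(G)$.
\end{proof}

\section{Upper bounds for subgroups of infinite index}

Let $S\leq G$ be as in Theorem \ref{ThirdRes}, and put $D=D_j(S)$.
We call a quantity \emph{polynomial} if it is at most $CD^C$ with $C$ independent of $S$.
The commutator argument in the next lemma is taken from \cite{BHMS}.

\begin{lem} \label{NilLem}
If $Q$ is a section of $\pi_i(S)/(A_i\cap S)$, then $v_{j+1}(Q)$ is polynomial, with a constant independent of $Q$.
\end{lem}

\begin{proof}
For $l\neq i$, the group $\pi_i(S\cap\Ker\,\pi_l)$ is normal in $\pi_i(S)$.
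It has index at most $D$ in $A_i$, since $j\geq2$.
Let $\Lambda$ be the intersection of these $k-1$ groups.
Its index in $A_i$, and hence $d(\Lambda)$, is polynomial.

Given $a_l\in\Lambda$ for each $l\neq i$, lift $a_l$ to $S\cap\Ker\,\pi_l$.
The iterated commutator of these lifts lies in $A_i$.
So $A_i\cap S$ contains the term $\gamma_{k-1}(\Lambda)$ of the lower central series.
The nilpotent group $\Lambda/\gamma_{k-1}(\Lambda)$ has a subnormal series with at most $k\,d(\Lambda)^k$ cyclic factors, and so do its sections.
Thus $Q$ has a normal subgroup of polynomial index with such a series.
Apply Corollary \ref{SeriesCor}, using the bar construction for the finite quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThirdRes}]
For disjoint $I,J\subseteq\{1,\dots,k\}$ with $|J|\leq j$, put $S_{I,J}=\pi_I(S\cap\Ker\,\pi_J)$.
We show by induction on $|I|$ that
\begin{equation} \label{PolyEq}
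v_{j-|J|}(S_{I,J})\text{ is polynomial.}
\end{equation}
Taking $J$ empty and $I=\{1,\dots,k\}$ then gives (1).

There is nothing to prove if $|J|=j$.
If $|I|+|J|\leq j$, then $S_{I,J}=G_I\cap\pi_{I\cup J}(S)$ has index at most $D$ in $G_I$, and \eqref{CoverEq} applies.
Otherwise choose $i\in I$, put $I'=I\setminus\{i\}$, and regard $S_{I,J}$ as a subgroup of $A_i\times G_{I'}$.
The groups of Definition \ref{GoursatDef} are
$$K=S_{\{i\},J},\qquad L=S_{I',J},\qquad N=S_{I',J\cup\{i\}},$$
and $Q$ is a section of $\pi_i(S)/(A_i\cap S)$.
As $|J|<j$, we have $[A_i:K]\leq D$.
Now \eqref{PolyEq} follows from Theorem \ref{TechThm} in degree $j-|J|$ with $Q_0=Q$, by Lemma \ref{NilLem} and the induction hypothesis.

For (2), we allow constants to depend on $S$.
Let $U\leq S$ have finite index, put $m_i=[A_i\cap S:A_i\cap U]$, and number the factors so that $m_1\leq\dots\leq m_k$.
For $0\leq l\leq j$, let $S^{(l)}$ and $U^{(l)}$ be the intersections of $S$ and $U$ with $A_{l+1}\times\dots\times A_k$, and set
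$$x_l=\frac{v_{j-l}(U^{(l)})}{[S^{(l)}:U^{(l)}]}.$$
Since $j<k$, we have $x_j\leq1/m_{j+1}$.

For $1\leq l\leq j$, apply Definition \ref{GoursatDef} to $U^{(l-1)}$ with $A=A_l$ and $B=A_{l+1}\times\dots\times A_k$.
Here $M=A_l\cap U$ and $N=U^{(l)}$.
Let $\widehat K$ and $\widehat L$ be the projections of $S^{(l-1)}$ to $A$ and $B$.
They are of type $F_{j-l+1}$ by \eqref{PolyEq}, and
$$[S^{(l-1)}:U^{(l-1)}]=m_l\,[\widehat L:L]=[\widehat K:K]\,[S^{(l)}:U^{(l)}].$$
The kernel $Z$ of the natural map $Q\to\pi_l(S)/(A_l\cap S)$ has order at most $m_l$.
Take $Q_0\leq Q$ from Proposition \ref{ReeProp}.
Its index is at most $\sqrt{m_l}$, and $v_{j+1}(Q_0)\leq C\lambda(m_l)^{j+1}$ by Proposition \ref{FiniteProp}, Lemma \ref{NilLem} and Corollary \ref{SeriesCor}.
Theorem \ref{TechThm} in degree $j-l+1$, together with \eqref{CoverEq}, gives
$$x_{l-1}\leq C\big(m_l^{-1/2}+\lambda(m_l)^{j+1}x_l\big).$$
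Since the $m_l$ are nondecreasing, iteration yields
$$\frac{v_j(U)}{[S:U]}=x_0\leq C\sum_{l=1}^{j+1}\frac{\lambda(m_l)^{j(j+1)}}{\sqrt{m_l}},$$
and this tends to $0$ as $m_1\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFG} M. Ab\'ert, N. Bergeron, M. Fr\k{a}czyk, D. Gaboriau, \emph{On homology torsion growth}, J. Eur. Math. Soc. 27 (2025).

\bibitem{AGN} M. Ab\'ert, T. Gelander, N. Nikolov, \emph{Rank, combinatorial cost, and homology torsion growth in higher rank lattices}, Duke Math. J. 166 (2017).

\bibitem{AOS} G. Avramidi, B. Okun, K. Schreve, \emph{Mod $p$ and torsion homology growth in nonpositive curvature}, Invent. Math. 226 (2021).

\bibitem{BHMS} M. R. Bridson, J. Howie, C. F. Miller III, H. Short, \emph{On the finite presentation of subdirect products and the nature of residually free groups}, Amer. J. Math. 135 (2013).

\bibitem{BK} M. R. Bridson, D. H. Kochloukova, \emph{Volume gradients and homology in towers of residually-free groups}, Math. Ann. 367 (2017).

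\bibitem{CS} T. Cohen, M. Shusterman, \emph{Virtual surjection and the $n$-$(n+1)$-$(n+2)$ theorem for discrete groups}, arXiv:2607.18079.

\bibitem{CS2} T. Cohen, M. Shusterman, \emph{Virtual surjection and the $n$-$(n+1)$-$(n+2)$ theorem for profinite groups}, arXiv:2606.23600.

\bibitem{FMW} M. Fr\k{a}czyk, S. Mellick, A. Wilkens, \emph{Poisson--Voronoi tessellations and fixed price in higher rank}, arXiv:2307.01194.

\bibitem{Geo} R. Geoghegan, \emph{Topological methods in group theory}, Graduate Texts in Mathematics 243, Springer, 2008.

\bibitem{GKL} J. A. Grochow, G. Karde\c{s}, M. Levet, \emph{Group isomorphism and the polylogarithmic-time hierarchy: depth-$2\frac12$ circuits and lower bounds}, arXiv:2608.26257.

\bibitem{GKKL} R. M. Guralnick, W. M. Kantor, M. Kassabov, A. Lubotzky, \emph{Presentations of finite simple groups: a quantitative approach}, J. Amer. Math. Soc. 21 (2008).

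\bibitem{Kh} A. Khezeli, \emph{Products of infinite countable groups have fixed price one}, arXiv:2509.08325.

\bibitem{Koc} D. H. Kochloukova, \emph{On subdirect products of type $FP_m$ of limit groups}, J. Group Theory 13 (2010).

\bibitem{Kuc} B. Kuckuck, \emph{Subdirect products of groups and the $n$-$(n+1)$-$(n+2)$ conjecture}, Q. J. Math. 65 (2014).

\bibitem{Kuc2} B. Kuckuck, \emph{Finiteness properties of fibre products over virtually nilpotent quotients}, arXiv:2609.08911.

\bibitem{LMM} A. Lucchini, F. Menegazzo, M. Morigi, \emph{Asymptotic results for transitive permutation groups}, Bull. London Math. Soc. 32 (2000).

\bibitem{NSS} N. Nikolov, Z. Shemtov, M. Shusterman, \emph{Gradients of sequences of subgroups in a direct product}, arXiv preprint, 2016.

\bibitem{Sou} C. Soul\'e, \emph{Perfect forms and the Vandiver conjecture}, J. Reine Angew. Math. 517 (1999).

\bibitem{Sw} R. G. Swan, \emph{The number of generators of a module}, Math. Z. 102 (1967).

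\end{thebibliography}

\end{document}
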